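\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm-main}{Theorem \ref{main}}
\newtheorem*{cor-index}{Corollary \ref{index}}
\newtheorem*{thm-growth}{Theorem \ref{growth}}
\newtheorem*{thm-class}{Theorem \ref{classification}}
\numberwithin{equation}{section}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Sd}[1]{S_{#1}\mbox{-}\depth}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
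\newcommand{\NN}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[Uniform stability of symbolic depth functions]{Uniform stability of the depth and Serre depth of symbolic powers of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset S$ be a squarefree monomial ideal. Terai and Trung proved that if $S/I^{(k)}$ is Cohen--Macaulay for one $k\geq3$, then it is so for all $k$. We extend this rigidity to every Cohen--Macaulay defect. For each $c\geq0$ there is a number $\kappa(c)$, depending on $c$ alone, such that if $\depth S/I^{(k)}\geq\dim S/I-c$ holds for one $k\geq\kappa(c)$, then it holds for all $k\geq1$. We characterize these ideals by the faces of dimension at most $c+1$ of a polyhedron, and we show that the least possible $\kappa(c)$ is $c^{\Theta(c^2)}$. The same rigidity holds for the Serre depth for every $(S_r)$, whose limit we compute. Finally, we determine, up to an additive constant, all functions that occur as the depth or the Serre depth of the symbolic powers of a squarefree monomial ideal.
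\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, and let $I=I_\Delta$ be the Stanley--Reisner ideal of a simplicial complex $\Delta$. A basic problem in combinatorial commutative algebra is to understand the symbolic depth function
\[
k\longmapsto\depth S/I^{(k)}
\]
in terms of $\Delta$. The model result concerns the largest possible value. Minh and Trung \cite{mt2011} and Varbaro \cite{v2011} proved that $S/I^{(k)}$ is Cohen--Macaulay for all $k$ exactly when $\Delta$ is a matroid. Terai and Trung \cite{tt2012} then showed that it suffices to test a single exponent $k\geq3$, and that Serre's condition $(S_2)$ suffices for that exponent. The number $3$ here is independent of $n$, of the dimension and of the height.

Outside the Cohen--Macaulay case the picture is less complete. The minimum of the symbolic depth function is $n-\ell_s(I)$, where $\ell_s(I)$ is the symbolic analytic spread \cite[Proposition 2.4]{v2011}. Hoa, Kimura, Terai and Trung \cite[Theorem 2.4]{hktt2017} proved that this value is taken for all $k\geq n(n+1)(\bight I)^{n/2}$. Before it stabilizes, the function may go up and down, as Nguyen and Trung discovered \cite{nt2019}. In some families, stabilization is known to occur at an exponent independent of $n$. Muta and Terai \cite{mt2025} showed that the depth is constant for $k\geq3$ when $\dim\Delta=1$. Ficarra, Moradi and Muta \cite[Section 5]{fmm2026} showed that the Serre depth for $(S_2)$ is constant for $k\geq9$ for complementary edge ideals of graphs without isolated vertices.

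In this paper we show that these results reflect a general principle: the time needed to stabilize is controlled by the Cohen--Macaulay defect alone. We also determine which functions occur.

Let $\PP(I)$ be the Newton polyhedron of the Alexander dual of $I$. For a bounded face $\Phi$ of $\PP(I)$, let $\supp\Phi$ be the set of coordinates that do not vanish identically on $\Phi$. Our main result is the following.

\begin{thm-main}
Let $I$ be a squarefree monomial ideal, let $c\geq0$, and set $\theta(c)=(2c+4)^{(c+1)(c+2)+5}$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\depth S/I^{(k)}\geq\dim S/I-c$ for all $k\geq1$.
\item[(b)] $\depth S/I^{(k)}\geq\dim S/I-c$ for some $k\geq\theta(c)$.
\item[(c)] $\Sd{c+2} S/I^{(k)}\geq\dim S/I-c$ for some $k\geq\theta(c)$.
\item[(d)] $|\supp\Phi|\leq\height I+\dim\Phi+c$ for every bounded face $\Phi$ of $\PP(I)$ with $\dim\Phi\leq c+1$.
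\end{enumerate}
\end{thm-main}

For $c=0$, condition (d) is the description of matroids by the edges of their base polytopes \cite{ggms1987}, and we recover the theorem of Terai and Trung with a larger constant in place of $3$. For $c\geq1$, no purity assumption is needed. As a consequence, the number of variables disappears from the bound of \cite{hktt2017}.

\begin{cor-index}
Let $c=\ell_s(I)-\height I$. Then $\depth S/I^{(k)}=n-\ell_s(I)$ for all $k\geq(2c+2)^{c(c+1)+5}$.
\end{cor-index}

The proof rests on a local-to-global theorem (Theorem \ref{local}). If the defect of some symbolic power exceeds $c$, then this is caused by a small facet, by a disconnected link, or by a link of dimension at most $2c+1$. For $c=0$ this corresponds to the fact, proved in \cite{tt2012}, that a connected complex of dimension at least two is a matroid if its vertex links are. We follow \cite{tt2012} in reducing to links of small dimension. Their exchange arguments are replaced here by a count of facets of polytopes and by Newman's lemma on confluence.

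The argument applies to the Serre depth for each $(S_r)$, with $r=\infty$ standing for the depth. Let $\kappa_r(c)$ be the least integer with the following property, over all $n$, $K$ and $I$: if $\Sd{r} S/I^{(k)}\geq\dim S/I-c$ holds for one $k\geq\kappa_r(c)$, then it holds for all $k\geq1$. We prove that $\kappa_r(c)$ is finite, and we find the order of its logarithm.

\begin{thm-growth}
Let $q=\min\{r,c+2\}$. As $c\to\infty$, uniformly in $2\leq r\leq\infty$,
\[
\left(\tfrac1{72}-o(1)\right)qc\log c\leq\log\kappa_r(c)\leq(1+o(1))\,qc\log c.
\]
\end{thm-growth}

Finally, we ask what restrictions remain when the defect is not bounded. For $s\geq1$ set
\[
E_r(s)=\bigcup_{i\geq1}\Big\{t\geq1\,:\ i(s-1)+1-\Big\lfloor\frac{i-1}{r-1}\Big\rfloor\leq t\leq is\Big\},
\]
where the floor term is $0$ if $r=\infty$. Nguyen and Trung \cite[Theorems 2.7 and 2.8]{nt2019} proved that $\depth S/I^{(s)}\geq\depth S/I^{(t)}$ holds for all $I$ exactly when $t\in E_\infty(s)$; see also \cite{sf2018}. Comparisons for the Serre depth were given in \cite{mt2025} and, in terms of the big height, in \cite[Corollary 4.9]{fmm2026}. We show that the Serre depth obeys further inequalities, and that the resulting list is complete.

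\begin{thm-class}
Let $2\leq r\leq\infty$ and $f\colon\mathbb{Z}_{>0}\to\NN$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] There are a squarefree monomial ideal $I$ and a constant $c_0$ such that $\Sd{r} S/I^{(k)}=f(k)+c_0$ for all $k\geq1$.
\item[(b)] $f(s)\geq f(t)$ for all $s\geq1$ and $t\in E_r(s)$.
\end{enumerate}
\end{thm-class}

Section \ref{sec3} computes the limit of the Serre depth. Sections \ref{sec4} and \ref{sec5} contain the upper and the lower bound for $\kappa_r(c)$, and Section \ref{sec6} contains the classification.

\section{Preliminaries}\label{sec2}

In this section, we fix notation and translate the depth and the Serre depth into statements about families of sets. Throughout, $I=I_\Delta$ is a nonzero proper squarefree monomial ideal of $S$, $h=\height I$, and $2\leq r\leq\infty$. Homology has coefficients in $K$. The void complex has no homology, while $\rH_{-1}(\{\emptyset\})=K$.

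\subsection{Serre depth and degree complexes}

For a finitely generated graded $S$-module $M$, let $K^i_M$ be the graded $K$-dual of $H^i_{\mathfrak m}(M)$, where $\mathfrak m=(x_1,\ldots,x_n)$. For finite $r$, the \emph{Serre depth} for $(S_r)$ is
\[
\Sd{r} M=\min\{i\,:\,\dim K_M^i\geq i-r+1\},
\]
where $\dim0=-\infty$; see \cite{f2026,mt2025}. We put $\Sd{\infty}M=\depth M$, and we define the \emph{defect}
\[
\delta_r(I,k)=\dim S/I-\Sd{r} S/I^{(k)}.
\]

For $C\subseteq[n]$ write $P_C=(x_u:u\in C)$, and let $\C$ be the family of sets $C$ such that $P_C$ is a minimal prime of $I$. Thus $I^{(k)}=\bigcap_{C\in\C}P_C^k$. For $\ba\in\mathbb{R}^n$ write $\ba(C)=\sum_{u\in C}a_u$. Given $U\subseteq[n]$, $\ba\in\NN^n$ and $k\geq1$, set
\begin{align*}
\A(U,\ba,k)&=\{C\in\C\,:\,C\subseteq U,\ \ba(C)<k\},\\
\Gamma(U,\ba,k)&=\langle U\setminus C\,:\,C\in\A(U,\ba,k)\rangle.
\end{align*}
In particular, $\Gamma(U,\mathbf 0,k)=\link_\Delta([n]\setminus U)$ for all $k$.

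Let $\bb\in\mathbb{Z}^n$, let $U=\{u:b_u\geq0\}$, and let $\ba$ be the positive part of $\bb$. Takayama's formula \cite[Theorem 1]{t2005}, with the description of degree complexes in \cite{mt2011} and \cite[Section 1]{nt2019}, states that
\[
\dim_KH^i_{\mathfrak m}(S/I^{(k)})_{\bb}=\dim_K\rH_{i-(n-|U|)-1}(\Gamma(U,\ba,k)).
\]

\begin{lemma}\label{formula}
$\Sd{r} S/I^{(k)}$ is the minimum of $n-|U|+j$ over all $U$, $\ba$ and $0\leq j\leq r-1$ with $\rH_{j-1}(\Gamma(U,\ba,k))\neq0$. Equivalently, $\delta_r(I,k)$ is the maximum of $|U|-j-h$ over the same data.
\end{lemma}
\begin{proof}
For $r=\infty$ this is immediate. If $a_u\geq k$ for some $u\in U$, then $\Gamma(U,\ba,k)$ is void or a cone. So only finitely many pairs $(U,\ba|_U)$ contribute to $K^i_{S/I^{(k)}}$. Each of them contributes a translate of $\NN^{[n]\setminus U}$ to the set of multidegrees, with constant multiplicity. Hence $\dim K^i_{S/I^{(k)}}$ is the largest $n-|U|$ among the contributing pairs. With $j=i-(n-|U|)$, the condition $n-|U|\geq i-r+1$ reads $j\leq r-1$.
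\end{proof}

\subsection{Covers}

Adding to $\C$ a set that contains a member of $\C$ changes neither $I^{(k)}$ nor $\Gamma(U,\ba,k)$. Therefore, in Sections \ref{sec5} and \ref{sec6} we may define ideals by families $\C$ that are not antichains. A \emph{cover} is a subfamily of $\A(U,\ba,k)$ whose union is $U$.

\begin{lemma}\label{covers}
Let $\A=\A(U,\ba,k)$, $\Gamma=\Gamma(U,\ba,k)$ and $j\geq0$.
\begin{enumerate}
\item[\textup{(a)}] If $\rH_{j-1}(\Gamma)\neq0$, then $\A\neq\emptyset$, and every member of $\A$ lies in a minimal cover with at most $j+1$ members.
\item[\textup{(b)}] If $\A$ is itself a minimal cover with $j+1$ members, then $\rH_{j-1}(\Gamma)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\A=\emptyset$, then $\Gamma$ is void. Otherwise, by the nerve theorem \cite[Theorem 10.6]{b1995}, $\Gamma$ has the homology of the complex of subfamilies of $\A$ that are not covers. If $C\in\A$ lies in no minimal cover with at most $j+1$ members, then the $(j-1)$-skeleton of this complex lies in the star of $C$. This gives (a). In (b), the complex is the boundary of a $j$-simplex.
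\end{proof}

\section{The limit of the Serre depth of $I^{(k)}$}\label{sec3}

In this section, we read off the limit of $\Sd{r} S/I^{(k)}$ from the polyhedron
\[
\PP=\PP(I)=\conv\{\be_C:C\in\C\}+\mathbb{R}^n_{\geq0},
\]
where $\be_C$ is the indicator vector of $C$. The vertices of $\PP$ are the $\be_C$, and we identify them with the sets $C$. Faces are understood to be nonempty. For a bounded face $\Phi$, let $\C(\Phi)$ be its set of vertices, so that $\supp\Phi=\bigcup_{C\in\C(\Phi)}C$. The \emph{excess} of $\Phi$ is
\[
\exc\Phi=|\supp\Phi|-\dim\Phi-h.
\]
We call $\Phi$ \emph{reduced} if no proper face of $\Phi$ has the same support. Since $\Phi$ is a bounded face of a rational polyhedron with recession cone $\mathbb{R}^n_{\geq0}$, there are $\bw\in\mathbb{Z}^n_{>0}$ and an integer $s$ with
\begin{equation}\label{expose}
\bw(C)=s-1\ \text{ for }C\in\C(\Phi),\qquad\bw(C)\geq s\ \text{ for }C\in\C\setminus\C(\Phi).
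\end{equation}

The next lemma is modelled on the cellular resolutions of Bayer and Sturmfels \cite{bs1998}.

\begin{lemma}\label{cellular}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] If $\rH_{j-1}(\Gamma(U,\ba,k))\neq0$, then $\PP$ has a bounded face of dimension $j$ with support $U$.
\item[\textup{(b)}] Let $\Phi$ be a reduced face with support $U$ and $\dim\Phi\leq r-1$. If $\A(U,\ba,k)=\C(\Phi)$, then $\delta_r(I,k)\geq\exc\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X(U)$ be the polytopal complex of the bounded faces of $\PP$ with all vertices in $\A(U,\ba,k)$. We first claim that $X(U)$ is empty or contractible.

Put $t=k-\frac12$. Define $\bw>0$ by $w_u=a_u+\frac1{3n}$ for $u\in U$ and $w_u=k$ otherwise. Then $\bw(C)<t$ for $C\in\A(U,\ba,k)$, and $\bw(C)>t$ for the other vertices. Consider the polytope $Q=\PP\cap\{\bw\leq t\}$. Its faces are the members of $X(U)$, together with the two faces $\Psi\cap\{\bw\leq t\}$ and $\Psi\cap\{\bw=t\}$ for each face $\Psi$ of $\PP$ that crosses the hyperplane $\bw=t$. Remove these pairs in order of decreasing $\dim\Psi$. Each step is an elementary collapse, so $Q$ collapses onto $X(U)$. This proves the claim.

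Assume now that $\A(U,\ba,k)\neq\emptyset$. Let $X'=\bigcup_{u\in U}X(U\setminus\{u\})$ be the subcomplex of faces whose support is not $U$. For $\emptyset\neq T\subseteq U$ we have $\bigcap_{u\in T}X(U\setminus\{u\})=X(U\setminus T)$. This complex is nonempty exactly when $T\in\Gamma(U,\ba,k)$, and then it is contractible. The nerve theorem and the contractibility of $X(U)$ give
\[
\rH_{j-1}(\Gamma(U,\ba,k))\cong\rH_{j-1}(X')\cong H_j(X(U),X').
\]
If this group is nonzero, then $X(U)$ has a $j$-cell outside $X'$, which proves (a). In (b) we have $(X(U),X')=(\Phi,\partial\Phi)$. So the group is nonzero for $j=\dim\Phi$, and Lemma \ref{formula} applies.
\end{proof}

\begin{lemma}\label{rounding}
Let $\A\subseteq\{C\in\C:C\subseteq U\}$. Suppose that $\bb\in\mathbb{R}^n_{\geq0}$ has at most $m$ nonzero entries, where $m\geq1$. Suppose also that, for some real $s\geq1$, we have $\bb(C)\leq s-1$ for $C\in\A$ and $\bb(C)\geq s$ for the other $C\in\C$ contained in $U$. Then for every $k\geq ms$ there is $\ba\in\NN^n$ with $\A(U,\ba,k)=\A$.
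\end{lemma}
\begin{proof}
Put $a_u=\lceil kb_u/s\rceil$. If $\bb(C)\geq s$, then $\ba(C)\geq k$. If $\bb(C)\leq s-1$, then $\ba(C)<k-k/s+m\leq k$.
\end{proof}

\begin{thm}\label{limit}
Set $\delta_r(I)=\max\{\exc\Phi:\Phi\text{ is a bounded face of }\PP,\ \dim\Phi\leq r-1\}$. Then $\delta_r(I,k)\leq\delta_r(I)$ for all $k\geq1$, with equality for $k\gg0$.
\end{thm}
\begin{proof}
The inequality follows from Lemmas \ref{formula} and \ref{cellular}(a). A face attaining the maximum is reduced, since a proper face with the same support would have larger excess. Equality for large $k$ now follows from \eqref{expose} and Lemmas \ref{rounding} and \ref{cellular}(b).
\end{proof}

For $r=\infty$, comparison with \cite[Theorem 2.4]{hktt2017} gives $\delta_\infty(I)=\ell_s(I)-h$. For $r=2$ and pure $\Delta$, the existence of the limit and its equality with the extreme value were proved in \cite{mt2025}.

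\section{Uniform stability of the depth and the Serre depth}\label{sec4}

In this section, we prove the main theorem. Fix $c\geq0$ and suppose that $\delta_r(I)>c$. Among the bounded faces $\Phi$ with $\dim\Phi\leq r-1$ and $\exc\Phi>c$, choose one with $|\supp\Phi|$ minimal and, subject to this, with $\dim\Phi$ minimal. We call such a face \emph{critical}. A critical face $\Phi$ is reduced, and
\begin{equation}\label{critical}
\exc\Psi\leq c\quad\text{if $\Psi$ is a bounded face, $\dim\Psi\leq r-1$ and $\supp\Psi\subsetneq\supp\Phi$}.
\end{equation}

We will use Newman's lemma \cite{n1942} in the following form. Let $\to$ be a relation on a finite set with no directed cycles. Assume that whenever $x\to y$ and $x\to z$, some element can be reached from both $y$ and $z$. Then exactly one terminal element can be reached from each $x$.

\begin{thm}\label{local}
Let $\Phi$ be a critical face with support $U$. Then one of the following holds:
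\begin{enumerate}
\item[\textup{(1)}] $\dim\Phi=0$.
\item[\textup{(2)}] $\dim\Phi=1$ and $\link_\Delta([n]\setminus U)$ is disconnected.
\item[\textup{(3)}] $1\leq\dim\Phi\leq c+1$ and $|U|\leq h+2c+2$.
\end{enumerate}
\end{thm}
\begin{proof}
Set $e=\dim\Phi$ and $d=|U|-h$, so that $d-e\geq c+1$. We may assume that $e\geq1$.

\smallskip
{\bf Case 1.} Suppose that $e\geq2$. Fix a vertex $C$ of $\Phi$ and $e$ distinct facets $\Psi_1,\ldots,\Psi_e$ of $\Phi$ through $C$. Put $Z_i=U\setminus\supp\Psi_i$. As $\Phi$ is reduced, \eqref{critical} gives $|\supp\Psi_i|\leq h+c+e-1$. Hence
\[
|Z_i|\geq m:=d-c-e+1\geq2.
\]
A coordinate that vanishes on two distinct facets of $\Phi$ vanishes on $\Phi$. Therefore the $Z_i$ are pairwise disjoint. They lie in $U\setminus C$, which has at most $d$ elements. Thus $em\leq d=m+c+e-1$, that is,
\[
(e-1)(m-1)\leq c.
\]
Both factors are positive integers. So $e\leq c+1$ and $(e-1)+(m-1)\leq c+1$. It follows that $d=c+1+(e-1)+(m-1)\leq2c+2$, and (3) holds.

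\smallskip
{\bf Case 2.} Suppose that $e=1$. If $d\leq2c+2$, then (3) holds. Assume that $d>2c+2$, and let $C_0,C_1$ be the vertices of $\Phi$. Perturbing the vector in \eqref{expose}, we find a real vector $\bw>0$ that takes distinct values on $\C$, with its two smallest values at $C_0$ and $C_1$.

On the family $\C_U=\{C\in\C:C\subseteq U\}$, write $C\to C'$ if $C$ and $C'$ span an edge of $\PP$, $C\cup C'\neq U$ and $\bw(C')<\bw(C)$. Since $r\geq2$, \eqref{critical} shows that
\begin{equation}\label{short}
C\to C'\quad\text{implies}\quad|C\cup C'|\leq h+c+1.
\end{equation}
Both $C_0$ and $C_1$ are terminal, because $C_0\cup C_1=U$.

Let $u\in U$ be missed by some member of $\C_U$. The members of $\C_U$ that miss $u$ are the vertices of the face of $\PP$ on which all coordinates outside $U\setminus\{u\}$ vanish. Let $C(u)$ be the one with the least value of $\bw$. At every other vertex of this face there is an edge of the face along which $\bw$ decreases, and this edge is bounded because $\bw>0$. Consequently,
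\begin{equation}\label{reach}
\text{$C(u)$ can be reached from every $C\in\C_U$ with $u\notin C$.}
\end{equation}

Suppose that $C\to C'$ and $C\to C''$. By \eqref{short} and $|C|\geq h$,
\[
|C\cup C'\cup C''|\leq2(h+c+1)-|C|\leq h+2c+2<|U|.
\]
So some $u\in U$ is missed by both $C'$ and $C''$, and $C(u)$ can be reached from both. By Newman's lemma, each $C\in\C_U$ leads to a unique terminal element $\tau(C)$.

The facets of $\link_\Delta([n]\setminus U)$ are the sets $U\setminus C$ with $C\in\C_U$. If $U\setminus C$ and $U\setminus C'$ share a vertex $u$, then $\tau(C)=\tau(C(u))=\tau(C')$ by \eqref{reach}. Hence $\tau$ is constant on connected components. The facets $U\setminus C_0$ and $U\setminus C_1$ are nonempty, and $\tau(C_0)=C_0\neq C_1=\tau(C_1)$. So the link is disconnected, and (2) holds.
\end{proof}

The link in case (3) has bounded dimension, but it may have arbitrarily many vertices. The next proof shows that only boundedly many of them need a nonzero weight.

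\begin{thm}\label{uniform}
Let $c\geq0$, $q=\min\{r,c+2\}$ and $\theta_r(c)=(2c+4)^{q(c+1)+5}$. If $\delta_r(I,k)\leq c$ for some $k\geq\theta_r(c)$, then $\delta_r(I,k)\leq c$ for all $k\geq1$. In other words, $\kappa_r(c)\leq\theta_r(c)$.
\end{thm}
\begin{proof}
By Theorem \ref{limit}, it suffices to assume $\delta_r(I)>c$ and to prove $\delta_r(I,k)>c$ for all $k\geq\theta_r(c)$. Let $\Phi$ be a critical face, with support $U$ and dimension $e$. In cases (1) and (2) of Theorem \ref{local} we have $\rH_{e-1}(\Gamma(U,\mathbf0,k))\neq0$. Then $\delta_r(I,k)\geq\exc\Phi>c$ for every $k$.

Assume that (3) holds. Then $2\leq e+1\leq q$, and $|U\setminus C|\leq2c+2$ for every $C\in\C$ contained in $U$. Set
\[
W=\bigcup_{C\in\C(\Phi)}(U\setminus C).
\]
A coordinate that equals $1$ at $e+1$ affinely independent vertices of $\Phi$ equals $1$ on $\Phi$. So $e+1$ terms suffice in this union, and $1\leq|W|\leq2q(c+1)$.

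Consider the following system in nonnegative real unknowns $\rho$ and $b_u$, $u\in W$:
\begin{align*}
\bb(W\setminus C)-\rho&\geq1&&\text{for }C\in\C(\Phi),\\
\bb(W\setminus C)-\rho&\leq0&&\text{for }C\in\C\setminus\C(\Phi)\text{ with }C\subseteq U.
\end{align*}
It has a solution. Indeed, take $\bw$ and $s$ from \eqref{expose}, and put $\bb=\bw|_W$ and $\rho=\bw(U)-s$. For $C\in\C(\Phi)$ we have $W\setminus C=U\setminus C\neq\emptyset$, so $\bb(W\setminus C)=\rho+1$ and $\rho\geq0$. For the other $C$ we have $\bb(W\setminus C)\leq\bw(U\setminus C)\leq\rho$.

Choose a vertex $(\bb,\rho)$ of the solution set. Each inequality has coefficients in $\{0,\pm1\}$, and at most $2c+4$ of them are nonzero, counting the right-hand side. By Cramer's rule and Hadamard's inequality,
\[
b_u\leq(2c+4)^{(|W|+1)/2}\leq(2c+4)^{q(c+1)+1/2}\qquad(u\in W).
\]
Extend $\bb$ by zero and put $s'=\bb(W)-\rho$. Then $\bb(C)\leq s'-1$ for $C\in\C(\Phi)$, so that $s'\geq1$, and $\bb(C)\geq s'$ for the other $C\in\C$ contained in $U$. Since $|W|\leq(2c+4)^2$, we get
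\[
|W|\,s'\leq|W|^2(2c+4)^{q(c+1)+1/2}\leq\theta_r(c).
\]
By Lemma \ref{rounding}, for every $k\geq\theta_r(c)$ there is $\ba$ with $\A(U,\ba,k)=\C(\Phi)$. Lemma \ref{cellular}(b) now gives $\delta_r(I,k)\geq\exc\Phi>c$.
\end{proof}

\begin{thm}\label{main}
Let $c\geq0$ and $\theta(c)=(2c+4)^{(c+1)(c+2)+5}$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\depth S/I^{(k)}\geq\dim S/I-c$ for all $k\geq1$.
\item[\textup{(b)}] $\depth S/I^{(k)}\geq\dim S/I-c$ for some $k\geq\theta(c)$.
\item[\textup{(c)}] $\Sd{c+2} S/I^{(k)}\geq\dim S/I-c$ for some $k\geq\theta(c)$.
\item[\textup{(d)}] $|\supp\Phi|\leq\height I+\dim\Phi+c$ for every bounded face $\Phi$ of $\PP(I)$ with $\dim\Phi\leq c+1$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear, since the Serre depth is at least the depth.

(c) $\Rightarrow$ (d) We have $\theta(c)=\theta_{c+2}(c)$. Theorems \ref{uniform} and \ref{limit} give $\delta_{c+2}(I)\leq c$, which is (d).

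(d) $\Rightarrow$ (a) If (a) fails, then $\delta_\infty(I)>c$. By Theorem \ref{local}, a critical face for $r=\infty$ has dimension at most $c+1$, contradicting (d).
\end{proof}

\begin{cor}\label{index}
Let $c=\ell_s(I)-\height I$. Then $\depth S/I^{(k)}=n-\ell_s(I)$ for all $k\geq(2c+2)^{c(c+1)+5}$.
\end{cor}
\begin{proof}
We have $c=\delta_\infty(I)$. If $c=0$, then all symbolic powers are Cohen--Macaulay. If $c\geq1$, apply Theorem \ref{uniform} with $c-1$ in place of $c$.
\end{proof}

\begin{rem}
In the same way, $\Sd{r} S/I^{(k)}$ is constant for $k\geq\theta_r(\delta_r(I))$. Since $\delta_r(I)\leq\dim S/I$, every index of stability is bounded in terms of $\dim S/I$ alone. Moreover, the support of a bounded face of dimension $e$ is a union of $e+1$ members of $\C$. This gives $\delta_r(I)\leq r(\bight I-1)$ for finite $r$, so the index is also bounded in terms of $r$ and $\bight I$ alone. Thus the independence of $n$ found in \cite{mt2025} for one-dimensional complexes, and in \cite{fmm2026} for complementary edge ideals, persists in every fixed dimension and, for finite $r$, in every fixed big height.
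\end{rem}

\section{The growth of $\kappa_r(c)$}\label{sec5}

In this section, we show that the exponent in Theorem \ref{uniform} has the right order. We first encode systems of linear inequalities in the symbolic depth function.

\begin{lemma}\label{gadget}
Let $1\leq e\leq r-1$. Let $B_0,\ldots,B_e$ be disjoint nonempty subsets of a finite set $Y$, and let $\mathcal T$ be a nonempty family of proper subsets of $Y$. Let $Z_0,\ldots,Z_e$ be two-element sets, disjoint from each other and from $Y$. On $V=Y\cup Z_0\cup\cdots\cup Z_e$, let $I$ be defined by the sets
\[
C_i=Z_i\cup(Y\setminus B_i)\quad(0\leq i\leq e),\qquad Y\setminus\tau\quad(\tau\in\mathcal T).
\]
Then $\Sd{r} S/I^{(k)}\leq e$ for some $k$ if and only if the system
\begin{equation}\label{system}
\ba(\tau)<\ba(B_i)\qquad(\tau\in\mathcal T,\ 0\leq i\leq e)
\end{equation}
has a solution in $\NN^Y$. Moreover, if $\Sd{r} S/I^{(k)}\leq e$, then \eqref{system} has a solution with all entries less than $k$.
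\end{lemma}
\begin{proof}
The sets $C_0,\ldots,C_e$ form a minimal cover of $V$. Given a solution $\ba$, extend it by zero and put $k=\ba(Y)-\max_\tau\ba(\tau)\geq1$. Then $\A(V,\ba,k)=\{C_0,\ldots,C_e\}$. Lemmas \ref{covers}(b) and \ref{formula} give $\Sd{r} S/I^{(k)}\leq e$.

Conversely, suppose that $\rH_{j-1}(\Gamma(U,\ba,k))\neq0$ and $n-|U|+j\leq e$. Let $\A=\A(U,\ba,k)$, and let $p$ be the number of indices $i$ with $C_i\notin\A$. By Lemma \ref{covers}(a), there is a cover with at most $j+1$ members. Only $C_i$ meets $Z_i$. Hence $Z_i\cap U=\emptyset$ when $C_i\notin\A$, and every cover contains each $C_i$ that lies in $\A$. Thus $n-|U|\geq2p$ and $j\geq e-p$, which forces $p=0$ and $U=V$.

Now $\{C_0,\ldots,C_e\}$ is the only minimal cover, so it equals $\A$ by Lemma \ref{covers}(a). Therefore $\ba(Y\setminus B_i)\leq\ba(C_i)<k\leq\ba(Y\setminus\tau)$ for all $i$ and $\tau$, which gives \eqref{system}. Every element lies in some $C_i$, so every entry of $\ba$ is less than $k$.
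\end{proof}

Alon and V\~u \cite{av1997} proved that the largest absolute value $M=M(m)$ of an entry of the inverse of an invertible $m\times m$ matrix with entries in $\{0,1\}$ is $m^{(1/2+o(1))m}$. Take a matrix attaining $M$, and permute its columns so that this entry lies in the first row of the inverse. Change signs of rows to make the first row of the inverse nonnegative. Then change signs of columns to make all row sums of the inverse nonnegative; the first column needs no change. We obtain a matrix $A$ with entries in $\{0,\pm1\}$ such that
\begin{equation}\label{AV}
A^{-1}\mathbf1\geq0,\qquad\text{and}\qquad A\alpha\geq\lambda\mathbf1\ \Longrightarrow\ \alpha_1\geq M\lambda\quad(\lambda\geq0).
\end{equation}
The first property shows that each row of $A$ has an entry $+1$.

\begin{thm}\label{growth}
Let $q=\min\{r,c+2\}$. As $c\to\infty$, uniformly in $2\leq r\leq\infty$,
\[
\left(\tfrac1{72}-o(1)\right)qc\log c\leq\log\kappa_r(c)\leq(1+o(1))\,qc\log c.
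\]
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{uniform}. For the lower bound let $c\geq5$, and put
\[
m=\Big\lfloor\frac{c-1}4\Big\rfloor,\qquad e=\min\Big\{r-1,\Big\lfloor\frac{c-1}2\Big\rfloor\Big\},\qquad L=\Big\lfloor\frac{e+1}2\Big\rfloor.
\]
For $1\leq l\leq L$ take disjoint sets
\[
B_{2l-2}=\{p_{2l-2},y_{l,1},\ldots,y_{l,m}\},\qquad B_{2l-1}=\{p_{2l-1},y'_{l,1},\ldots,y'_{l,m}\}.
\]
If $e$ is even, put $B_e=\{p_e\}$. Let $Y$ be the disjoint union of the $B_i$ and a set $T$ of size $c-e-1$. Let $\mathcal T$ consist of $T$ and the following sets, for $1\leq l\leq L$ and $1\leq i\leq m$:
\begin{gather*}
(B_{2l-1}\setminus\{y'_{l,i}\})\cup\{y_{l,i}\},\\
(B_{2l-2}\setminus\{y_{l,j}:A_{ij}=1\})\cup\{y'_{l,j}:A_{ij}=-1\}\cup\{y_{l-1,1}\}.
\end{gather*}
Here $y_{l-1,1}$ is omitted for $l=1$. These sets and the $B_i$ have at most $2m\leq|T|$ elements. So the ideal $I$ of Lemma \ref{gadget} has $\dim S/I=2e+2+|T|=c+1+e$. Hence $\delta_r(I,k)>c$ if and only if $\Sd{r} S/I^{(k)}\leq e$.

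For $\ba\in\NN^Y$, let $\alpha_{l,j}$ and $\alpha'_{l,j}$ be its entries at $y_{l,j}$ and $y'_{l,j}$, and put $\alpha_{0,1}=0$. Comparing each displayed set with the set $B_{2l-1}$ or $B_{2l-2}$ from which it was built, we see that \eqref{system} implies
\begin{equation}\label{chain}
\alpha_{l,i}<\alpha'_{l,i},\qquad\sum_{j:A_{ij}=1}\alpha_{l,j}>\sum_{j:A_{ij}=-1}\alpha'_{l,j}+\alpha_{l-1,1}.
\end{equation}
It follows that $A\alpha_l\geq(\alpha_{l-1,1}+1)\mathbf1$, where $\alpha_l=(\alpha_{l,j})_j$. By \eqref{AV} and induction, $\alpha_{L,1}\geq M^L$. Lemma \ref{gadget} therefore gives $\delta_r(I,k)\leq c$ for all $k\leq M^L$.

On the other hand, \eqref{system} has a solution. Choose successively for $\alpha_l$ an integer vector that is a positive multiple of $A^{-1}\mathbf1$ and satisfies $A\alpha_l\geq(\alpha_{l-1,1}+m+1)\mathbf1$. Put $\alpha'_l=\alpha_l+\mathbf1$. Then \eqref{chain} holds. Give $T$ weight zero, and choose the weights of the $p_i$ so that all $\ba(B_i)$ are equal and positive. Then \eqref{system} holds, and so $\delta_r(I,k)>c$ for some $k$.

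We conclude that $\kappa_r(c)>M^L$. Finally, $L\geq(e+1)/3\geq q/9$ and $\log M=(\frac18+o(1))\,c\log c$.
\end{proof}

In particular, $\kappa_\infty(c)=c^{\Theta(c^2)}$ and $\kappa_2(c)=c^{\Theta(c)}$. We have not determined the constants in the exponents.

\section{Classification of the symbolic depth and Serre depth functions}\label{sec6}

In this section, we determine the functions $k\mapsto\Sd{r} S/I^{(k)}$ up to an additive constant. We begin with a variant of the topological Helly theorem. A complex is \emph{$j$-acyclic} if its reduced homology vanishes in all degrees at most $j$.

\begin{lemma}\label{helly}
Let $\Gamma_1,\ldots,\Gamma_m$ be nonvoid simplicial complexes and $j\geq-1$. If every union of at most $j+1$ of them is $(j-1)$-acyclic, then $\Gamma_1\cup\cdots\cup\Gamma_m$ is $(j-1)$-acyclic.
\end{lemma}
\begin{proof}
We use induction on $j$ and $m$; the cases $j=-1$ and $m=1$ are trivial. The complexes $\Gamma'=\Gamma_1\cup\cdots\cup\Gamma_{m-1}$ and $\Gamma_m$ are $(j-1)$-acyclic. Let $\Gamma''$ be a union of at most $j$ of $\Gamma_1,\ldots,\Gamma_{m-1}$. The Mayer--Vietoris sequence shows that $\Gamma''\cap\Gamma_m$ is $(j-2)$-acyclic. By induction on $j$, applied to the complexes $\Gamma_i\cap\Gamma_m$ with $i<m$, the complex $\Gamma'\cap\Gamma_m$ is $(j-2)$-acyclic. A second use of the Mayer--Vietoris sequence finishes the proof.
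\end{proof}

For $r=\infty$ the next statement is \cite[Theorem 2.7]{nt2019}, and the first step of the proof is taken from there.

\begin{prop}\label{comparison}
If $t\in E_r(s)$, then $\Sd{r} S/I^{(s)}\geq\Sd{r} S/I^{(t)}$.
\end{prop}
\begin{proof}
Let $\Gamma=\Gamma(U,\ba,s)$ satisfy $\rH_{j-1}(\Gamma)\neq0$ with $j\leq r-1$. By Lemma \ref{formula}, it suffices to find $\bb$ such that $\Gamma(U,\bb,t)$ is not $(j-1)$-acyclic. If $i(s-1)<t\leq is$ for some $i$, then $\Gamma(U,i\ba,t)=\Gamma$. Otherwise $r$ is finite and
\[
t=i(s-1)+1-D\quad\text{with }D\geq1\text{ and }(r-1)D\leq i-1.
\]
In particular, $s\geq2$. Let $U_+=\{u\in U:a_u>0\}$. If $U_+=\emptyset$, take $\bb=\mathbf0$. Otherwise, for $u\in U_+$ put
\[
\Gamma_u=\langle U\setminus C\,:\,C\in\A(U,\ba,s),\text{ and }\ba(C)\leq s-2\text{ or }u\in C\rangle.
\]
Each $\Gamma_u$ is nonvoid, since $\A(U,\ba,s)$ covers $U$ by Lemma \ref{covers}(a). Their union is $\Gamma$, because $s\geq2$. By Lemma \ref{helly}, there is a nonempty $T\subseteq U_+$ with $|T|\leq j+1\leq r$ such that $\bigcup_{u\in T}\Gamma_u$ is not $(j-1)$-acyclic.

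Put $\bb=i\ba-D\be_T\in\NN^n$, and let $C\subseteq U$. If $\ba(C)\geq s$, then $\bb(C)\geq is-rD\geq t$. If $\ba(C)\leq s-2$, then $\bb(C)\leq i(s-2)<t$. If $\ba(C)=s-1$, then $\bb(C)<t$ exactly when $C$ meets $T$. Hence $\Gamma(U,\bb,t)=\bigcup_{u\in T}\Gamma_u$, as required.
\end{proof}

\begin{lemma}\label{levels}
Let $r$ be finite, and let $R$ be the disjoint union of sets $A_1,\ldots,A_r$ of size $s-1$. For $k\geq1$, the system
\[
\ba(A_l)<k\quad(1\leq l\leq r),\qquad\ba(T)\geq k\quad(T\subseteq R,\ |T|=s)
\]
has a solution in $\NN^R$ if and only if $k\in E_r(s)$.
\end{lemma}
\begin{proof}
For $s=1$ both conditions always hold. Let $s\geq2$. If $i(s-1)<k\leq is$, take all entries equal to $i$. If $k=i(s-1)+1-D$ with $0<(r-1)D\leq i-1$, lower one of these entries in each $A_l$ by $D$.

Conversely, let $\ba$ be a solution, and let $i$ be its $s$-th smallest entry. Put $D_l=\sum_{u\in A_l}\max\{i-a_u,0\}$ and $D=i(s-1)+1-k$. Summing the $s$ smallest entries gives $k\leq is-\sum_lD_l$, so $i\geq1$ and $k\leq is$. From $k-1\geq\ba(A_l)\geq i(s-1)-D_l$ we get $D_l\geq D$. Hence $k\leq is-rD$, that is, $(r-1)D\leq i-1$.
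\end{proof}

\begin{thm}\label{classification}
Let $2\leq r\leq\infty$ and $f\colon\mathbb{Z}_{>0}\to\NN$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] There are a squarefree monomial ideal $I$ and a constant $c_0$ such that $\Sd{r} S/I^{(k)}=f(k)+c_0$ for all $k\geq1$.
\item[\textup{(b)}] $f(s)\geq f(t)$ for all $s\geq1$ and $t\in E_r(s)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b) is Proposition \ref{comparison}.

(b) $\Rightarrow$ (a) The set $E_r(s)$ contains $s$ and all integers greater than $(s-1)^2$. Hence $f\leq f(1)$, and there is $N\geq4$ such that $f(k)=\min f$ for $k\geq N$ and
\begin{equation}\label{minf}
f(k)=\min\{f(s)\,:\,s\leq N,\ k\in E_r(s)\}\qquad\text{for all }k\geq1.
\end{equation}

We use the same framework for finite and for infinite $r$. We will choose a constant $c_0$ and nonempty finite sets $L_1,\ldots,L_N$. Take $M>f(1)+c_0$ and put $Z=L_1\times\cdots\times L_N\times[M]$. For $l\in L_s$, let $Z_{s,l}$ be the set of elements of $Z$ whose $s$-th coordinate is $l$. The ideal $I$ is defined by a family of subsets of a set $V\supseteq Z$. This family consists of \emph{groups}
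\[
\LL_s=\{Z_{s,l}\cup C_{s,l}\,:\,l\in L_s\}\qquad(1\leq s\leq N),
\]
where $C_{s,l}\subseteq V\setminus Z$, and of \emph{heavy} sets, which are disjoint from $Z$. Each group is a minimal cover of its own union, and this union contains $Z$. Moreover,
\begin{equation}\label{group}
\text{if $n-|U|<M$, then every cover of $U$ contains a whole group.}
\end{equation}
Indeed, if a cover omits the member indexed by $l_s$ in each $\LL_s$, then it misses the $M$ elements of $\{(l_1,\ldots,l_N)\}\times[M]$.

\smallskip
{\bf Case 1.} Suppose that $r$ is finite. Put $L_s=[r]$. For a large integer $\mu$, let $V\setminus Z$ be the disjoint union of sets $V_1,\ldots,V_N$ with $|V_s|=\mu-f(s)$. In $V_s$ choose disjoint subsets $A_{s,1},\ldots,A_{s,r}$ of size $s-1$, with union $R_s\neq V_s$. Put $C_{s,l}=A_{s,l}\cup(V_s\setminus R_s)$. The heavy sets are the $s$-element subsets of $R_s$, for $s\leq N$. Set $c_0=\sum_s|V_s|-\mu+r-1$.

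The union of $\LL_s$ is $U_s=Z\cup V_s$, and $n-|U_s|+r-1=f(s)+c_0$. The sets of the family contained in $U_s$ are the members of $\LL_s$ and the heavy subsets of $R_s$. By Lemma \ref{levels}, there is $\ba$ with $\A(U_s,\ba,k)=\LL_s$ if and only if $k\in E_r(s)$. Thus Lemma \ref{covers}(b) and \eqref{minf} give $\Sd{r} S/I^{(k)}\leq f(k)+c_0$.

Conversely, let $\rH_{j-1}(\Gamma(U,\ba,k))\neq0$ with $j\leq r-1$ and $n-|U|+j<M$. By \eqref{group}, a cover with at most $j+1\leq r$ members is a group. Lemma \ref{covers}(a) then shows that $j=r-1$, $U=U_s$ and $\A(U,\ba,k)=\LL_s$ for some $s$. Hence $k\in E_r(s)$, and $n-|U|+j=f(s)+c_0\geq f(k)+c_0$.

\smallskip
{\bf Case 2.} Suppose that $r=\infty$. For $2\leq s\leq N$, let $R_s$ be the disjoint union of $N$ sets $A_{s,1},\ldots,A_{s,N}$ of size $s-1$, and let $X_s$ be a set of size two. Let $B$ be the disjoint union of all these $R_s$ and $X_s$. Put $V=Z\sqcup B\sqcup Y$, where $|Y|=N$. For a large $c_0$, take
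\[
|L_1|=f(1)+c_0+1-N,\qquad|L_s|=f(s)+c_0+1\quad(s\geq2).
\]
Put $C_{1,l}=B$ for all $l$. For $s\geq2$, let $C_{s,l}$ run, with repetitions, through all the sets
\[
Y\cup X_s\cup A_{s,i}\quad(1\leq i\leq N),\qquad Y\cup X_s\cup\{v\}\quad(v\in B\setminus(R_s\cup X_s)).
\]
The heavy sets are the sets $T\cup\{y\}$ with $y\in Y$, $T\subseteq R_s$ and $|T|=s$, for $2\leq s\leq N$. The union of $\LL_1$ is $V\setminus Y$, and the union of each other group is $V$.

We have $\A(V\setminus Y,\mathbf0,k)=\LL_1$, so $\depth S/I^{(k)}\leq N+|L_1|-1=f(1)+c_0$ for all $k$. Next let $2\leq s\leq N$ and $k\in E_\infty(s)\subseteq E_N(s)$; note that $k\geq2$. Let $\ba$ be a solution of the system in Lemma \ref{levels} on $R_s$, extended by $0$ on $X_s\cup Y\cup Z$ and by $k-1$ on the rest of $B$. The members of $\LL_s$ have weight less than $k$. Every other set of the family contains an $s$-element subset of $R_s$ or two elements of weight $k-1$. Thus $\A(V,\ba,k)=\LL_s$, and $\depth S/I^{(k)}\leq f(s)+c_0$. By \eqref{minf}, we get $\depth S/I^{(k)}\leq f(k)+c_0$.

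Suppose, for a contradiction, that $\rH_{j-1}(\Gamma(U,\ba,k))\neq0$ and $n-|U|+j<f(k)+c_0$. Put $\A=\A(U,\ba,k)$, and consider a minimal cover with at most $j+1$ members. It contains a group, by \eqref{group}. If it consisted of $\LL_1$ and possibly some heavy sets, then it would have at least $|L_1|+|Y\cap U|$ members. This would give
\[
n-|U|+j\geq|Y\setminus U|+|L_1|+|Y\cap U|-1=f(1)+c_0,
\]
which is impossible. By minimality, the cover is therefore a group $\LL_s$ with $s\geq2$, or $\LL_1$ together with one member of another group. In both cases $U=V$ and $\ba(Y)<k$. Fix $y\in Y$ with $a_y<k/N$. By Lemma \ref{covers}(a), $\A$ contains no heavy set.

If $\A$ contained a member of $\LL_1$, then $\ba(R_2)\leq\ba(B)<k$. As $|R_2|=N$, the two lightest elements of $R_2$ together with $y$ would form a heavy set of weight less than $3k/N<k$. This is impossible. So $\LL_s\subseteq\A$ and $j\geq|L_s|-1=f(s)+c_0$ for some $s\geq2$.

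It follows that $f(s)<f(k)$. Hence $k<N$ and $a_y=0$. Now $\ba|_{R_s}$ solves the system in Lemma \ref{levels}, so $k\in E_N(s)$. In the definition of $E_N(s)$, the intervals with $i\geq N$ contain no integer less than $N$, and those with $i<N$ are the same as for $E_\infty(s)$. Thus $k\in E_\infty(s)$, and (b) gives $f(k)\leq f(s)$. This contradiction completes the proof.
\end{proof}

\begin{rem}
The additive constant cannot be omitted. If $\depth S/I^{(s)}=d\geq1$, then $\Sd{d+1} S/I^{(s)}=d$ by Lemma \ref{formula}. Proposition \ref{comparison} then gives $\depth S/I^{(t)}\leq d$ for all $t\in E_{d+1}(s)$, which sharpens \cite[Theorem 2.7]{nt2019}. For example, $4\in E_2(3)$, so $\depth S/I^{(3)}=1$ forces $\depth S/I^{(4)}=1$. Hence the sequence $(2,2,1,2,1,1,\ldots)$ satisfies (b) for $r=\infty$, but it is not itself the symbolic depth function of a squarefree monomial ideal.
\end{rem}

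\end{document}
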